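\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\size}{\operatorname{size}}
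\newcommand{\SYS}{\mathrm{SYS}}
\newcommand{\CRIT}{\mathrm{CRIT}}
\newcommand{\OPT}{\mathrm{OPT}}

\title[Algebraic degree and complexity]{The algebraic degree determines the complexity of sparse polynomial optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the algebraic degree of a sparsity pattern determines its computational complexity up to a polynomial, assuming the non-uniform Exponential Time Hypothesis. We treat all downward closed patterns that allow the linear terms in each constraint and the quadratic terms in the objective. The result holds for recognizing critical values on every such pattern, and for global real optimization on the even ones. Likewise, the mixed volume determines the complexity of sparse polynomial systems. The proofs rest on an unconditional inequality: for downward closed supports containing the linear terms, the weighted B\'ezout number is at most a fixed power of the mixed volume, in every dimension.
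\end{abstract}
\maketitle

{\tiny\textbf{Keywords:} sparse polynomial optimization, algebraic degree, mixed volume, ED degree, Exponential Time Hypothesis}

{\tiny\textbf{MSC2020:} 90C23, 68Q17, 14Q20, 52A39}

\section{Introduction}

Let $\mathbf F=(f_0,\dots,f_m)$ be real polynomials with prescribed monomial supports. They define the program
\begin{equation}\tag{POP}\label{POP}
\min_{y\in\R^n}\ f_0(y)\quad\text{subject to}\quad f_1(y)=\dots=f_m(y)=0 .
\end{equation}
Its \emph{Lagrange system} $\mathbf L_F$ is the gradient of
\[
\Phi_F(y,\lambda)=f_0-\sum_{i=1}^m\lambda_if_i .
\]
The number of complex solutions of $\mathbf L_F$ for generic coefficients is the \emph{algebraic degree}. Nie and Ranestad computed it for dense polynomials \cite{NR}. Lindberg, Monin and Rose expressed it as a mixed volume for a large class of sparse supports, and deduced that a polyhedral homotopy \cite{HS} tracks exactly one path per critical point \cite{LMR}. For a distance function one obtains the ED degree of \cite{DHOST}.

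These numbers are studied as measures of how hard \eqref{POP} is. In one direction this is well supported, since symbolic algorithms run in time polynomial in suitable geometric degrees \cite{GLS,Roj,JMSW,BGHS}. The converse is less clear. An algorithm that lists all critical points must pay for each of them, but comparing the optimum with a threshold produces a single bit.

\begin{example}\label{ex:intro}
A quadratic objective with $m$ quadratic constraints has algebraic degree $2^m\binom nm$. For fixed $m$ this is polynomial in $n$, and there are polynomial time algorithms \cite{Bar,GP}. An unconstrained quartic has algebraic degree $3^n$, and minimizing it is NP-hard. An unconstrained cubic has algebraic degree $2^n$, yet minimizing it is easy: either it is unbounded below or it is a quadratic.
\end{example}

The third case owes its simplicity to the odd degree. One may wonder whether some less obvious sparsity pattern also admits a shortcut.

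\begin{quest}\label{q1}
Is there a family of sparsity patterns on which \eqref{POP} can be solved much faster than by listing the critical points?
\end{quest}

The same issue arises for the Bernstein--Kouchnirenko--Khovanskii (BKK) bound, which underlies the formulas of \cite{LMR}.

\begin{quest}\label{q2}
Is there a family of supports on which solvability of a polynomial system can be decided in time much smaller than the mixed volume?
\end{quest}

Hardness theorems such as those for the resultant \cite{GKP} exhibit particular hard patterns. A negative answer to these questions requires hard instances inside \emph{every} pattern of large degree. For constraint satisfaction, theorems of this kind are due to Grohe \cite{Gro} and Marx \cite{Marx}, with treewidth in the role of the degree. They are the model for our statements. We know of no earlier analogue for the algebraic degree or the mixed volume.

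\subsection*{Contribution}
We answer both questions for downward closed supports. Theorem~\ref{thm:A} shows that recognizing a critical value has complexity $D^{\Theta(1)}$, up to a polynomial in the input size, where $D$ is the algebraic degree of Definition~\ref{def:degree}. Theorem~\ref{thm:B} shows the same for global real optimization when the supports are even. Theorem~\ref{thm:C} shows that polynomial systems have complexity $\MV^{\Theta(1)}$. In each case a family of patterns has polynomial size circuits exactly when its degree is polynomial.

The lower bounds assume the non-uniform Exponential Time Hypothesis, but the reductions behind them are unconditional. They embed Subset Sum with $\Omega(\log D)$ items into an arbitrary pattern. They apply even to algorithms with unlimited preprocessing of the supports, such as the computation of a start system. The upper bounds are unconditional and hold for degenerate instances too.

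The main new ingredient is Proposition~\ref{prop:config}, which extracts a large system of products of linear forms from any tuple of downward closed supports. It also yields Theorem~\ref{thm:D}, comparing the mixed volume with the weighted B\'ezout number. Its proof starts from a doubly stochastic scaling, an idea from the approximation of permanents and mixed volumes \cite{LSW,Gur}. Those approximations lose a factor exponential in the dimension, which says nothing when the degree is subexponential. We lose a fixed power of the degree instead. The algorithms in Section~\ref{sec:upper} combine known techniques. What is new there is the comparison of their cost with $D$.

\section{Preliminaries and notation}

Logarithms are to base $2$, and $[N]=\{1,\dots,N\}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Lower supports and the weighted B\'ezout number}
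A \emph{lower support} is a finite set $A\subset\N^n$ that contains $e_1,\dots,e_n$ and is closed under decreasing coordinates. Equivalently, the polynomials supported on $A$ include the affine-linear ones and are stable under translations of the variables. Dense, multihomogeneous and hypergraph patterns are of this kind, and lower supports are admissible in the sense of \cite{LMR}. For a tuple $\cA$ of supports, $|\cA|$ is the total number of coefficients. It exceeds both the number of variables and the degree of every monomial.

Let $\cS=(S_1,\dots,S_N)$ be lower supports in $\N^N$, and let $\MV(\cS)$ be the mixed volume of their convex hulls. A system supported on $\cS$ has at most $\MV(\cS)$ isolated solutions in $\C^N$. This follows from the BKK theorem \cite{Ber} after translating the solutions into the torus.

\begin{definition}
For $u\in\R^N_{>0}$ put $h_i(u)=\max_{\alpha\in S_i}\langle\alpha,u\rangle$. The \emph{weighted B\'ezout number} of $\cS$ is
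\[
W(\cS)=\min_{u\in\R^N_{>0}}\ \frac{h_1(u)\cdots h_N(u)}{u_1\cdots u_N}.
\]
\end{definition}

The quotient is invariant under scaling $u$. We always normalize $\max_ju_j=1$, so that $u_j\le1\le h_i(u)$ for all $i,j$. The quotient then tends to infinity when some $u_j$ tends to zero, so the minimum exists. Its logarithm is a convex function of $(\log u_j)_j$. Enclosing $S_i$ in the simplex $\{\alpha\ge0:\langle\alpha,u\rangle\le h_i(u)\}$ gives
\begin{equation}\label{eq:bezout}
\MV(\cS)\le W(\cS).
\end{equation}

\subsection{Circuits and Subset Sum}
Once the supports are fixed, an instance is a list of integer coefficients. For a decision problem $P$ on such instances, $\size(P,\tau)\ge1$ denotes the least size of a Boolean circuit deciding it for coefficients of at most $\tau$ bits. We use the non-uniform Exponential Time Hypothesis in the following form.
\begin{quote}
(ETH) There is $\delta>0$ such that, for all large $v$, every circuit deciding satisfiability of 3-CNF formulas on $v$ variables has size at least $2^{\delta v}$.
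\end{quote}
We ask for all large $v$ because a family of patterns may skip many sizes.

An instance of \emph{Subset Sum with $r$ items} consists of $r$-bit natural numbers $b_1,\dots,b_r,T$. The question is whether $T$ is the sum of some of the $b_j$. By the sparsification lemma \cite{IPZ}, a 3-CNF formula can be converted into a disjunction of $2^{\delta v/2}$ formulas with $O(v)$ clauses each. The standard reduction turns each of these into a Subset Sum instance with $O(v)$ items of $O(v)$ bits. Hence (ETH) gives $\delta'>0$ such that
\begin{equation}\label{eq:SS}
\text{Subset Sum with $r$ items needs circuits of size $2^{\delta'r}$ for all large $r$.}
\end{equation}

\section{Statement of the main results}

\begin{definition}\label{def:degree}
An \emph{optimization pattern} is a tuple $\cA=(A_0,\dots,A_m)$ of lower supports in $\N^n$, with $m\le n$, such that $A_0$ contains all exponents of degree two. We write $D(\cA)$ for the largest algebraic degree of a pattern obtained from $\cA$ by deleting some, possibly none, of the constraints.

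The pattern is \emph{even} if there are lower supports $B_i$ with
\[
B_i+B_i\subset A_i\subset2\conv(B_i)\qquad\text{for }i=0,\dots,m .
\]
\end{definition}

Deleted constraints must be taken into account because an instance may have $f_i=0$. The constant terms of $\mathbf L_F$ are independent coefficients, so by Sard's theorem all solutions of a generic Lagrange system are nondegenerate. Dense patterns of even degrees are even. So are the sets of all lattice points of $2P_i$, for downward closed lattice polytopes $P_i$ containing the unit vectors.

We study three decision problems. Their inputs are arbitrary integer polynomials with the given supports.
\begin{itemize}
\item $\CRIT(\cA)$: does $\mathbf L_F$ have a complex solution with $f_0(y)=0$?
\item $\OPT(\cA)$: does \eqref{POP} have a real feasible point with $f_0(y)\le0$?
\item $\SYS(\cS)$: do $f_1,\dots,f_N$, supported on $S_1,\dots,S_N$, have a common complex zero on a given affine hyperplane?
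\end{itemize}
The constant term of $f_0$ is part of the input, so the value $0$ is no restriction.

\begin{definition}
Let $P(\cA)$ be a problem and $d(\cA)$ a number attached to each member of a class of patterns. We say that $P$ \emph{has complexity $d^{\Theta(1)}$} if there are constants $c,C>0$ such that
\[
\frac{d(\cA)^c}{|\cA|^C}\ \le\ \size(P(\cA),\tau)\ \le\ \bigl(d(\cA)\,|\cA|\,\tau\bigr)^C
\]
for every $\cA$ in the class and every $\tau\ge|\cA|^C$.
\end{definition}

\begin{thmx}\label{thm:A}
Assume (ETH). On the class of all optimization patterns, $\CRIT$ has complexity $D^{\Theta(1)}$.
\end{thmx}

\begin{thmx}\label{thm:B}
Assume (ETH). On the class of even optimization patterns, $\OPT$ has complexity $D^{\Theta(1)}$.
\end{thmx}

\begin{thmx}\label{thm:C}
Assume (ETH). On the class of all square tuples of lower supports, $\SYS$ has complexity $\MV^{\Theta(1)}$.
\end{thmx}

The three upper bounds hold for all $\tau$ without (ETH), and come from uniform randomized algorithms. The upper bound for $\OPT$ does not require evenness. The last theorem involves no complexity assumption.

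\begin{thmx}\label{thm:D}
There is an absolute constant $C$ such that every square tuple $\cS$ of lower supports satisfies
\[
\MV(\cS)\le W(\cS)\le\MV(\cS)^C .
\]
Moreover, some system supported on $\cS$ has at least $\MV(\cS)^{1/C}$ nondegenerate solutions with rational coordinates.
\end{thmx}

The cubic in Example~\ref{ex:intro} shows that the lower bound of Theorem~\ref{thm:B} fails without evenness. The next example shows why $A_0$ must contain the quadratic terms.

\begin{example}
Let $n=2k+1$ and $m=k+1$, with a linear objective. For $i\le k$ let $f_i$ contain $y_i^2$ and all terms of degree at most one, and let $f_{k+1}$ be linear. The derivatives of $\Phi_F$ in the last $k+1$ variables are $k+1$ generic affine equations in the multipliers. They have one solution, and none if a constraint is deleted. The remaining equations then determine $y$ linearly, so $D=1$. Nevertheless the constraints $y_i^2=y_i$ and $\sum b_iy_i=T$ express Subset Sum.
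\end{example}

\begin{remark}
We make no attempt to optimize the exponents, and the ones obtained are far apart. We prove nothing about supports that are not downward closed. For patterns that are not even, we do not determine the exact complexity of $\OPT$.
\end{remark}

\section{Tractable patterns and ED degrees}

The theorems immediately classify the tractable families.

\begin{cor}
Assume (ETH). A family of even optimization patterns admits circuits for $\OPT$ of size polynomial in $|\cA|$ and $\tau$ if and only if $D(\cA)\le|\cA|^{O(1)}$ throughout the family. The same holds for $\CRIT$ on any family of optimization patterns, and for $\SYS$ with $\MV$ in place of $D$.
\end{cor}

\begin{example}
Let every equation be supported on $1$, the variables, and the products $y_iy_j$ along the edges of a graph. Suppose the graph is a disjoint union of stars with $s_1,\dots,s_p$ leaves. The Newton polytope is a free sum of prisms over simplices, so $\MV=\prod(s_g+1)$. Thus $\log n$ disjoint edges together with boundedly many large stars form a tractable family. Under (ETH), $p$ stars of size $\sqrt n$ form an intractable family as soon as $p$ is unbounded.
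\end{example}

Now let $A_0$ consist of the exponents of degree at most two. The algebraic degree is then the ED degree of a generic variety $f_1=\dots=f_m=0$ with respect to a general quadratic form. Here the objective plays no role in the lower bound, by the last sentence of Proposition~\ref{prop:even}.

\begin{cor}
Assume (ETH). For even supports $A_1,\dots,A_m$ with $1\le m\le n$, deciding whether $f_1=\dots=f_m=0$ has a real solution has complexity $D^{\Theta(1)}$, where $D$ is the largest generic ED degree of a subsystem.
\end{cor}

For $m\le\sqrt n$ quadrics we have $D=n^{\Theta(m)}$. So under (ETH) the exponent $O(m)$ of Grigoriev and Pasechnik \cite{GP} is optimal up to a constant factor.

\section{Configurations of monomials}

Throughout this section $\cS=(S_1,\dots,S_N)$ is a tuple of lower supports in $\N^N$. We call the index $i$ of $S_i$ a \emph{row}, and the index $j$ of a variable a \emph{column}. Both range over $[N]$. For a Lagrange system, row $i$ is the derivative in the $i$-th variable, and this is why the definition keeps row and column indices apart.

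\begin{definition}
A \emph{block configuration} consists of a set $R$ of rows and exponents $\alpha_i\in S_i$ of degree $d_i\ge2$, for $i\in R$, such that the sets $V_i=\{i\}\cup\supp\alpha_i$ are pairwise disjoint. Its \emph{size} is $\prod_{i\in R}d_i$.

A \emph{selection configuration} consists of the following data:
\begin{enumerate}
\item a set $R$ of rows, and a column $k(i)$ for each $i\in R$, possibly equal to $i$;
\item nonempty sets of columns $G_1,\dots,G_p$, with $p\ge1$, such that these and the sets $\{i,k(i)\}$ are all pairwise disjoint;
\item nonzero exponents $\beta_i$ supported on $\bigcup_gG_g$, with $\beta_i+e_{k(i)}\in S_i$.
\end{enumerate}
The elements of
\[
E_g=\{(i,j,l):i\in R,\ j\in G_g,\ 1\le l\le\beta_{ij}\}
\]
are called \emph{factors}, and $i$ is the row of $(i,j,l)$. A \emph{word} is an element of $E_1\times\dots\times E_p$ whose factors have distinct rows. The \emph{size} is the number of words, and we require it to be at least $64^p$.

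A configuration \emph{uses} the indices in the disjoint sets occurring in its definition.
\end{definition}

\subsection{Finding a large configuration}

\begin{proposition}\label{prop:config}
There is an absolute constant $c_0>0$ such that every $\cS$ has a configuration of size at least $W(\cS)^{c_0}$. If $N\ge20$, it can be chosen to use at most $N/4$ indices.
\end{proposition}

\begin{proof}
Put $\Lambda=\log W(\cS)$. Let $2^s$ be the largest size of a configuration obeying the stated bound on the indices. We must show $\Lambda\le Cs$. If all supports are linear then $\Lambda=0$, so assume they are not.

Let $U=[N]$ if $N<20$. Otherwise let $U$ be a uniformly random subset of $[N]$ with $\lfloor N/4\rfloor$ elements. Any three given indices lie in $U$ with probability at least $10^{-3}$.

\smallskip
\emph{Step 1: disjoint monomials.}
Suppose that exponents $\alpha_i\in S_i$, for $i\in I$, have degree at least two, involve at most two variables each, and have pairwise disjoint supports. We claim that
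\begin{equation}\label{eq:disjoint}
\sum_{i\in I}\log\deg\alpha_i\le4000\,s .
\end{equation}
Each set $V_i=\{i\}\cup\supp\alpha_i$ meets at most three others. So $I$ splits into four classes, in each of which the $V_i$ are disjoint. Take the class contributing most to the sum, and keep those $i$ with $V_i\subset U$. This is a block configuration, and the expected logarithm of its size is at least $1/4000$ of the sum. This proves \eqref{eq:disjoint}.

Now fix such a family with all degrees equal to two, maximal under inclusion. Let $\rho=|I|$ and let $J$ be the union of its supports. Then $|J|\le2\rho$ and $1\le\rho\le4000s$. In particular $s\ge1$, since sizes are integers. By maximality and downward closure,
\begin{equation}\label{eq:cover}
\sum_{j\notin J}\alpha_j\le1\qquad\text{whenever }i\notin I\text{ and }\alpha\in S_i .
\end{equation}

\smallskip
\emph{Step 2: the optimal weights.}
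Let $u$ attain $W(\cS)$ and put $w_{ij}=u_j/h_i(u)\le1$. At the minimum, zero is a subgradient of the logarithm of the quotient. So there are probability distributions $\pi_i$ on $\{\alpha\in S_i:\langle\alpha,u\rangle=h_i(u)\}$ for which the numbers
\[
\mu(i,\alpha,j)=\pi_i(\alpha)\,\alpha_j\,w_{ij}
\]
have sum one for each fixed $j$. They also have sum one for each fixed $i$. Thus the matrix $\mu_{ij}=\sum_\alpha\mu(i,\alpha,j)$ is doubly stochastic, and
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{i,\alpha,j}\mu(i,\alpha,j)\log\frac1{w_{ij}}=\sum_i\log\frac1{w_{ii}} .
\end{equation}
All terms are nonnegative. Call a triple $(i,\alpha,j)$ \emph{light} if $w_{ij}>2^{-128}$. Call any other triple \emph{steep} if $\alpha_j\ge w_{ij}^{-1/2}$, and \emph{flat} otherwise. A flat triple satisfies $\alpha_jw_{ij}\le2^{-64}$. We bound the contribution of each kind to the first sum in \eqref{eq:Lambda}.

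\smallskip
\emph{Step 3: light, steep and diagonal triples.}
The triples with $i\in I$ or $j\in J$ have total mass at most $3\rho$, so the light ones among them contribute at most $384\rho$. For $i\notin I$, the inequality $w\ln(1/w)\le1-w$ and \eqref{eq:cover} give
\[
\sum_{\alpha}\sum_{j\notin J}\mu(i,\alpha,j)\ln\frac1{w_{ij}}
\le\sum_\alpha\pi_i(\alpha)\sum_{j\notin J}\alpha_j(1-w_{ij})
\le1-\sum_{j\notin J}\mu_{ij}=\sum_{j\in J}\mu_{ij}.
\]
The sum of the right side over $i$ is at most $2\rho$. Hence the light triples contribute at most $387\rho\le Cs$.

Let $d_{ij}\ge1$ be the largest $d$ with $de_j\in S_i$. The steep triples contribute at most $2\sum\mu_{ij}\log d_{ij}$. By Birkhoff's theorem this is at most $2\sum_i\log d_{i\sigma(i)}$ for some permutation $\sigma$. By \eqref{eq:disjoint}, applied to the pure powers with $d_{i\sigma(i)}\ge2$, it is at most $8000s$.

The flat triples with $j=i$ contribute at most $2^{-64}\Lambda$, by the second expression in \eqref{eq:Lambda}.

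Call the flat triples with $j\ne i$ \emph{usable}, and let $\Lambda'$ be their contribution. It remains to prove $\Lambda'\le Cs$.

\smallskip
\emph{Step 4: choosing one monomial per row.}
Make each row \emph{active} with probability $\theta=1/32$. An active row $i$ draws a pair $(\alpha_i,k(i))$ from the distribution $\mu(i,\cdot,\cdot)$, and \emph{occupies} the indices $i$ and $k(i)$. The choices are independent for different rows, and independent of $U$. Note that $\alpha_i$ has distribution $\pi_i$, and that $k(i)\in\supp\alpha_i$. The expected number of rows occupying a given index is at most $2\theta$.

Put $\beta_{ij}=\alpha_{ij}$ if $i$ is active and $(i,\alpha_i,j)$ is usable, and $\beta_{ij}=0$ otherwise. The \emph{load} $L_j=\sum_i\beta_{ij}w_{ij}$ has expectation at most $\theta$. Keep an active row $i$ if $i,k(i)\in U$ and no other row occupies either index. Keep a column $j$ if $j\in U$, no row occupies $j$, and $L_j\le1$. Set
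\[
H=\sum_{i,j\text{ kept}}\beta_{ij}w_{ij}\log\frac1{w_{ij}} .
\]

Fix a usable triple $(i,\alpha,j)$ of positive mass, and condition on row $i$ being active with $\alpha_i=\alpha$. Consider three bad events.
\begin{itemize}
\item We have $k(i)=j$. This has probability $\alpha_jw_{ij}\le2^{-64}$.
\item Another row occupies $i$, $k(i)$ or $j$. This has probability at most $6\theta$.
\item The other rows contribute more than $1/2$ to $L_j$. This has probability at most $2\theta$.
\end{itemize}
With probability at least $1/2$ none occurs. Then row $i$ and column $j$ are both kept, provided that $i,k(i),j\in U$. Therefore $\mathbb E H\ge\Lambda'/64000$.

Fix an outcome with $H\ge\Lambda'/64000$, and reset $\beta_{ij}$ to zero unless $i$ and $j$ are both kept. For a kept row, $\beta_i+e_{k(i)}\le\alpha_i$ coordinatewise, so this exponent lies in $S_i$.

\smallskip
\emph{Step 5: counting words.}
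If $H<64$ then $H<64s$ and we are done, so assume $H\ge64$. Give the factor $\eta=(i,j,l)$, for $1\le l\le\beta_{ij}$, the weight $w_\eta=w_{ij}$. Each row and each column carries weight at most one. Since $\sum w_\eta\log(1/w_\eta)=H$, the total weight is at most $H/128$.

Start with the kept columns as singleton groups, and repeatedly merge two groups of weight at most $1/2$. We end with $p'$ groups, each of weight at most one, and all but at most one of weight greater than $1/2$. Hence $p'\le H/64+1\le H/32$.

Visit the groups in order. At each group choose at most one of its factors. A factor $\eta$ whose row has not yet been chosen is taken with probability $w_\eta/2$, and the other factors are not taken. A given row is chosen during the whole process with probability at most $1/2$. So each $\eta$ is chosen with probability at least $w_\eta/4$. By the chain rule, the entropy of the outcome is at least
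\[
\sum_\eta\frac{w_\eta}4\log\frac2{w_\eta}\ge\frac H4 .
\]
There are therefore at least $2^{H/4}$ outcomes. At least $2^{H/4-p'}\ge2^{7H/32}\ge64^{p'}$ of them choose factors from the same set of groups.

Retain only those groups, restrict the $\beta_i$ to them, and discard the rows with $\beta_i=0$. The result is a selection configuration inside $U$ of size at least $2^{7H/32}$. Thus $H\le5s$, and $\Lambda'\le Cs$ in either case.
\end{proof}

\subsection{Labelling the factors}
The words of a selection configuration need not form a product set. The next lemma maps them onto a cube, one coordinate at a time.

\begin{lemma}\label{lem:labels}
Given a selection configuration of size $Z$, there are maps $\varphi_g\colon E_g\to\{0,1\}^{r_g}$, with $r=\sum r_g\ge(\log Z)/30$, such that every element of $\{0,1\}^r$ equals $(\varphi_1(\eta_1),\dots,\varphi_p(\eta_p))$ for some word $(\eta_1,\dots,\eta_p)$.
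\end{lemma}

\begin{proof}
We first prove a statement about any set of $Z\ge1$ sequences of length $p$. There are integers $\ell_1,\dots,\ell_p\ge0$ with $4^{\sum\ell_g}\ge Z/4^p$, and a nonempty subset in which every prefix of length $g-1$ extends to at least $2^{\ell_g}$ prefixes of length $g$, for all $g$.

The case $p=0$ is trivial. For $p\ge1$, let $n_\ell$ count the prefixes of length $p-1$ whose number of extensions lies in $[2^\ell,2^{\ell+1})$. Then $Z\le\sum_\ell n_\ell2^{\ell+1}$. Since $\sum_{\ell\ge0}2^{-\ell-1}=1$, some $\ell$ has $n_\ell\ge Z/4^{\ell+1}$. Put $\ell_p=\ell$ and apply induction to these prefixes.

Apply this to the words. As $\log Z\ge6p$, the sum $L=\sum\ell_g$ satisfies $L\ge(\log Z)/3\ge2p$. Label each factor in $E_g$ independently and uniformly by an element of $\{0,1\}^{\ell_g}$. Given a target in $\{0,1\}^L$, try to spell it by extending a prefix one step at a time. Each step succeeds with conditional probability at least $1-(1-2^{-\ell_g})^{2^{\ell_g}}\ge1/2$. So for some labelling the words spell at least $2^{L-p}\ge2^{L/2}$ targets.

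We have $\sum_{i\le L/10}\binom Li\le2^{0.47L}<2^{L/2}$. By the Sauer--Shelah lemma \cite{Sau}, there are more than $L/10$ bit positions on which every pattern occurs. Keep only these positions.
\end{proof}

\section{The lower bounds}

We say that $P(\cA)$ \emph{encodes $r$ items} if there is a circuit of size $|\cA|^C$ with the following property. It transforms each Subset Sum instance with $r$ items into a list of instances of $P(\cA)$, and the original instance is positive exactly when one in the list is. The circuit may depend on $\cA$, and so may have a configuration and its labels built in.

By \eqref{eq:SS}, if $P(\cA)$ always encodes at least $c\log d(\cA)-C\log|\cA|$ items, then (ETH) implies the required lower bound on $\size(P(\cA),\tau)$. When this number of items is bounded, the lower bound is trivial after enlarging $C$. In all constructions below, the number of items and the bit sizes are polynomial in $|\cA|$.

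We fix some notation for a selection configuration. Split the items $b_1,\dots,b_r$ into vectors $b^{(g)}$ of length $r_g$, as in Lemma~\ref{lem:labels}. Let $M=\sum|E_g|$, and number the factors in each $E_g$ by $\nu(\eta)\in\{0,\dots,|E_g|-1\}$. For $\eta\in E_g$ put
\[
a_\eta=M\langle\varphi_g(\eta),b^{(g)}\rangle+\nu(\eta).
\]
The numbers $a_\eta$ are distinct within each $E_g$. Moreover, $T$ is a subset sum if and only if some word satisfies
\begin{equation}\label{eq:targets}
\sum_ga_{\eta_g}=T'\quad\text{for one of the $M$ values }T'=MT,\dots,MT+M-1 .
\end{equation}
Finally let
\[
q_i(t_1,\dots,t_p)=\prod_g\ \prod_{\eta\in E_g\text{ of row }i}(t_g-a_\eta).
\]
This is the restriction of $\prod_{(i,j,l)}(x_j-a_{(i,j,l)})$ to the subspace on which $x_j=t_g$ for $j\in G_g$. All exponents of that product are at most $\beta_i$ coordinatewise.

\subsection{Polynomial systems}

\begin{proposition}\label{prop:sys}
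Suppose $\cS$ has a configuration of size $Z$. Then some system supported on $\cS$ has $Z$ nondegenerate rational solutions, and $\SYS(\cS)$ encodes at least $(\log Z)/30$ items. In this encoding all solutions are real. Each polynomial is affine-linear or has all its exponents below a single element of its support.
\end{proposition}

\begin{proof}
In both cases we impose $N-|R|$ affine-linear equations, placed in the rows outside $R$.

For a block configuration, these equations make the variables in $\supp\alpha_i$ equal to a common value $t_i$, and all other variables zero. Row $i$ can then impose any equation $\prod_{l=1}^{d_i}(t_i-a_{il})=0$. Distinct integers $a_{il}$ give $Z$ nondegenerate solutions. For the encoding, assign $\lfloor\log d_i\rfloor\ge\frac12\log d_i$ items to row $i$, and let the $a_{il}$ list their subset sums, with repetitions. Use the hyperplane $\sum t_i=T$.

For a selection configuration, impose $x_j=t_g$ for $j\in G_g$. Write $z_i=x_{k(i)}$, and set all other variables to zero. This takes $N-|R|-p$ equations. The remaining equations are
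\[
z_i\,q_i(t)=0\quad(i\in R),\qquad
\sum_{i\in R}z_i=1,\qquad
\sum_{i\in R}i^{\kappa}z_i=0\quad(1\le\kappa<p).
\]
The linear ones say that $\sum_iP(i)z_i=P(0)$ for every polynomial $P$ of degree less than $p$. If fewer than $p$ of the $z_i$ were nonzero, then $P(X)=\prod_{z_i\ne0}(X-i)$ would violate this. Hence at least $p$ of the $q_i$ vanish at $t$.

Each coordinate $t_g$ annihilates at most one factor. So every $t_g$ equals some $a_{\eta_g}$, and $(\eta_1,\dots,\eta_p)$ is a word. Conversely, a word determines $t$ and forces $z_i=0$ outside its rows. A Vandermonde system then determines the other $p$ values $z_i$, and these are nonzero by the previous paragraph.

At such a solution, the linearized equations give $dz_i=0$ outside the rows of the word, then $dt=0$, and then $dz=0$. So there are $Z$ solutions, all rational and nondegenerate. By \eqref{eq:targets}, the hyperplanes $\sum t_g=T'$ give the encoding.
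\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Propositions~\ref{prop:config} and~\ref{prop:sys}, together with \eqref{eq:bezout}, give
\[
W(\cS)^{c_0}\le Z\le\MV(\cS)\le W(\cS).\qedhere
\]
\end{proof}

The same chain of inequalities proves the lower bound in Theorem~\ref{thm:C}.

\subsection{Critical values}
Let $\cA$ be an optimization pattern. Put $N=n+m$ and $x=(y,\lambda)$, and let $\widehat A\subset\N^N$ be the support of a generic $\Phi_F$. It is a lower support, and every polynomial supported on it is the Lagrangian of an instance. Define
\[
S_k=\{\alpha\in\N^N:\alpha+e_k\in\widehat A\}\cup\{0,e_1,\dots,e_N\},
\qquad W(\cA)=W(S_1,\dots,S_N).
\]
The Lagrange system is supported on these sets. It remains so if some constraints $f_i=0$ are replaced by $\lambda_i=0$. Therefore
\begin{equation}\label{eq:DW}
D(\cA)\le W(\cA).
\end{equation}

\begin{proposition}\label{prop:crit}
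If $N\ge20$, then $D(\cA)\ge W(\cA)^{c_0}$, and $\CRIT(\cA)$ encodes at least $(c_0/30)\log W(\cA)$ items.
\end{proposition}

\begin{proof}
Take the configuration of Proposition~\ref{prop:config}, of size $Z$. Let $U$ be the set of indices it uses, so $|U|\le N/4\le n/2$.

We first show how to impose linear relations. Let $\Psi$ be a polynomial in the variables $x_U$ supported on $\widehat A$. Let $\Pi\subset\C^U$ be the subspace defined by independent linear forms $L_l$. There are at least $|U|$ variables $y_j$ outside $U$, so we may choose a different one, $\zeta_l$, for each $L_l$. Put
\[
\Phi=\Psi+\sum_l\zeta_lL_l+\sum_{\text{remaining }y_j}y_j^2 .
\]
This is supported on $\widehat A$, because $A_0$ contains all quadratic terms and every $A_i$ contains all linear terms. The constraints whose multipliers lie outside $U$ are identically zero.

After deleting those constraints, the critical points of $\Phi$ correspond bijectively to those of $\Psi|_\Pi$. The correspondence preserves values and nondegeneracy, and $\Phi=f_0$ at every critical point. Nondegenerate critical points persist under perturbation of the coefficients. So it suffices to construct functions $\Psi|_\Pi$ with $Z$ nondegenerate critical points, and functions whose critical values encode Subset Sum. Denominators can be cleared at the end.

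\smallskip
\emph{Selection configurations.}
Let $\Pi$ be given by $x_j=t_g$ for $j\in G_g$, and $x_i=x_{k(i)}=z_i$ for $i\in R$. The exponent $\beta_i+e_{k(i)}\in S_i$ is nonlinear, so $\beta_i+e_{k(i)}+e_i\in\widehat A$. We may therefore take
\[
\Psi|_\Pi=\sum_{i\in R}z_i^2\,q_i(t)+\sum_gt_g-T' .
\]
Its critical points are the solutions of
\[
z_iq_i(t)=0\quad(i\in R),\qquad
1+\sum_{i\in R}z_i^2\,\frac{\partial q_i}{\partial t_g}(t)=0\quad(1\le g\le p).
\]
For each $g$ there is a row $i$ with $z_i\ne0$ and $\partial q_i/\partial t_g\ne0$. Then $q_i(t)=0$, so exactly one factor of $q_i$ vanishes, and it belongs to $E_g$. Different $g$ give different rows. Thus $t=(a_{\eta_g})_g$ for a word, and the critical value is $\sum_ga_{\eta_g}-T'$.

Conversely, a word gives a critical point. Take $z_i^2=-(\partial q_i/\partial t_g)^{-1}$ for the row $i$ of $\eta_g$, and $z_i=0$ for the other rows. The Hessian there is the direct sum of two blocks. One is diagonal, with entries $2q_i(t)\ne0$ for the other rows. The second has the form $\left(\begin{smallmatrix}0&Q\\Q&*\end{smallmatrix}\right)$, with $Q$ diagonal and invertible. So the point is nondegenerate, and \eqref{eq:targets} gives the encoding.

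\smallskip
\emph{Block configurations.}
Let $\Pi$ make all variables in $V_i$ equal to $t_i$. Since $\alpha_i+e_i\in\widehat A$, we may take
\[
\Psi|_\Pi=\sum_{i\in R}p_i(t_i)-T
\]
with arbitrary polynomials $p_i$ of degree at most $d_i+1$. Generic ones give $Z$ nondegenerate critical points.

For the encoding, if $d_i=2$ assign one item $b$ to row $i$ and take $p_i=b(3t^2-2t^3)$. Its critical values are $0$ and $b$. If $d_i\ge3$, let $k=\lfloor(d_i+1)/2\rfloor$ and assign $\lfloor\log k\rfloor\ge\frac13\log d_i$ items to row $i$. List their subset sums as $v_1,\dots,v_k$, with repetitions. Let $H$ be the polynomial of degree less than $2k$ with $H(l)=v_l$ and $H'(l)=0$ for $l\in[k]$. Fix a prime $P$ between $\max_i(d_i+1)$ and twice that number, exceeding the former, and put
\[
\omega=\prod_{l=1}^k(t-l),\qquad p_i=P^{-i}\omega^2+H .
\]
The points $1,\dots,k$ are critical, with values $v_1,\dots,v_k$. Any other critical point $\xi$ is a root of $2\omega'+P^iH'/\omega$.

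Fix an extension of the $P$-adic valuation to $\overline\Q$. The polynomial $H$ is $P$-integral, because its nodes are distinct modulo $P$. The polynomial $2\omega'+P^iH'/\omega$ is $P$-integral with unit leading coefficient $2k$. So $\xi$ is integral and $\omega'(\xi)$ has positive valuation. Since $\omega$ is separable modulo $P$, the value $\omega(\xi)$ is a unit. Hence $p_i(\xi)$ has valuation exactly $-i$.

These valuations differ for different rows. A sum of critical values involving such a $\xi$ therefore has negative valuation, and cannot equal $T$. Thus $0$ is a critical value of $\Psi|_\Pi$ exactly when $T$ is a subset sum.
\end{proof}

If $N<20$, equal weights give $W(\cA)\le|\cA|^{20}$. So Proposition~\ref{prop:crit} and \eqref{eq:DW} prove the lower bound in Theorem~\ref{thm:A}. They also give, for every optimization pattern,
\begin{equation}\label{eq:WD}
W(\cA)\le\bigl(D(\cA)\,|\cA|\bigr)^C .
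\end{equation}

\subsection{Global optimization}
The next proposition gives the lower bound in Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:even}
If $\cA$ is even, then $\OPT(\cA)$ encodes at least $c\log D(\cA)-C\log|\cA|$ items. If $m\ge1$ and $A_0$ has degree two, the instances can be chosen with $f_0=0$.
\end{proposition}

\begin{proof}
Let $B=B_0\cup\dots\cup B_m$, and let $\kappa=W(B,\dots,B)$ be the weighted B\'ezout number of $n$ copies of $B$. We claim that
\begin{equation}\label{eq:evenbound}
W(\cA)\le\kappa^3\,(6n/m)^m,
\end{equation}
where the last factor is $1$ for $m=0$.

Let $u$ attain $\kappa$, and put $h=\max_{\alpha\in B}\langle\alpha,u\rangle\ge1$. Then $\kappa=\prod_j(h/u_j)\ge h^m$. Give $y$ the weights $u$, and give every multiplier the weight $v=m/n\le1$. The row of a multiplier has weighted degree at most $2h$. The row of $y_j$ has weighted degree at most
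\[
2h-u_j+v\le(1+v)(2h-u_j)\le(1+v)h^2/u_j .
\]
Hence $W(\cA)\le(2h/v)^m(1+v)^n\kappa^2$, which implies \eqref{eq:evenbound}. By \eqref{eq:DW}, it now suffices to give two encodings, one for each factor.

Propositions~\ref{prop:config} and~\ref{prop:sys} encode $c\log\kappa$ items in systems supported on $B$ whose solutions are all real. Each polynomial of such a system, including the equation of the hyperplane, is supported on one of the $B_i$. Assign it to that index, and let $f_i$ be the sum of the squares of the polynomials assigned to $i$. Then $f_i$ is supported on $A_i$. A real feasible point with $f_0\le0$ is the same as a solution on the hyperplane. If $m\ge1$ and $A_0$ has degree two, then $B_0\subset B_1$, and nothing needs to be assigned to $f_0$.

For $m\le2$ the second factor in \eqref{eq:evenbound} is at most $|\cA|^C$. For $m\ge3$, let $k=\lfloor m/3\rfloor$ and $L=\lfloor n/k\rfloor-1\ge2$. Choose $k$ disjoint sets of variables $(t,z_1,\dots,z_L)$. Assign $\lfloor\log L\rfloor$ items to each set, and list their subset sums as $a_1,\dots,a_L$, with repetitions. On each set impose
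\[
\sum_lz_l^2=1,\qquad\sum_la_lz_l^2=t,\qquad\sum_la_l^2z_l^2-t^2=0 .
\]
Given the first two equations, the left side of the third equals $\sum_l(a_l-t)^2z_l^2\ge0$. So the real solutions realize exactly the values $t\in\{a_1,\dots,a_L\}$.

Add $(t^{(1)}+\dots+t^{(k)}-T)^2$ to the left side of the third equation of the first set, where $t^{(1)},\dots,t^{(k)}$ are the $t$-variables of the sets. Take $f_0$ and the remaining constraints to be zero. This encodes $k\lfloor\log L\rfloor$ items. Since $k\ge m/5$ and $6n/m\le4L$, that number is at least $\frac1{20}m\log(6n/m)$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

By Theorem~\ref{thm:D} and \eqref{eq:WD}, it suffices to give algorithms polynomial in the weighted B\'ezout number. We deform each instance along a curve and take limits, following \cite{Roj} over $\C$ and \cite{RRS,Hau} over $\R$.

\subsection{Preliminary results}
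We use three known theorems.
\begin{enumerate}
\item[(a)] \cite[Theorem 1]{GLS} Let $G_1,\dots,G_k,g\in\Q[X_1,\dots,X_k]$ have degree at most $d$ and be given by a straight-line program of length $L$. Suppose the $G_i$ form a reduced regular sequence on $\{g\ne0\}$, and that the closures of the sets $V(G_1,\dots,G_i)\setminus V(g)$ have degree at most $\delta$. Then a univariate parametrization of $V(G_1,\dots,G_k)\setminus V(g)$ can be computed with $(kLd\delta)^{O(1)}$ arithmetic operations, provided that certain random choices are generic.
\item[(b)] \cite{MS} Let $G_1,\dots,G_k$ be integer polynomials with Newton polytopes $P_i$, and let $\Delta$ be the standard simplex. The sum of the Weil heights of their isolated zeros in the torus is at most
\[
\sum_i\MV(\Delta,P_1,\dots,P_{i-1},P_{i+1},\dots,P_k)\log\|G_i\|_1 .
\]
\item[(c)] \cite{Ren} A first-order sentence over $\R$ in a bounded number of variables can be decided in time polynomial in the number, degrees and bit size of its polynomials.
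\end{enumerate}
Every genericity condition below holds outside a hypersurface whose degree is at most exponential in the running time. Random integers with polynomially many bits therefore satisfy it with high probability.

\begin{lemma}\label{lem:curve}
Let $G_1,\dots,G_k\in\Z[X_1,\dots,X_k,\varepsilon]$ have degree at most one in $\varepsilon$. Let $\sigma$ bound their degrees and their total bit size. Suppose that for some weights $u\in(0,1]^k$ their weighted degrees in $X$ are at most $h_i\ge1$, where $\prod h_i/\prod u_j\le W$. Suppose also that the curve $\Gamma$ of zeros at which $\det(\partial G/\partial X)\ne0$ is nonempty.

Then a randomized algorithm running in time $(W\sigma)^{O(1)}$ finds a linear form $t(X)$ with integer coefficients, and $q,v_1,\dots,v_k\in\Q(\varepsilon)[t]$, with the following property. For all but finitely many $\varepsilon$, the form $t$ maps the fibre of $\Gamma$ bijectively onto the roots of $q$, with inverse $X_j=v_j/\partial_tq$.
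\end{lemma}

\begin{proof}
Replacing any of the $G_i$ by affine-linear polynomials preserves the weighted B\'ezout bound $W$. So for a fixed generic integer $\varepsilon$, we may apply (a) with $\delta=W$ and $g$ the Jacobian determinant. For a generic linear form $t$, it gives
\[
q=\prod_\xi(t-t(\xi)),\qquad v_j=\sum_\xi\xi_j\prod_{\xi'\ne\xi}(t-t(\xi')),
\]
where $\xi$ and $\xi'$ range over the fibre.

A translation by integers of size at most $W+1$ moves the fibre into the torus and preserves the bounds $h_i$. Each mixed volume in (b) is at most $W$. Hence the coefficients of $q$ and $v_j$ have bit size $(W\sigma)^{O(1)}$.

The numbers arising inside the computation have at most exponentially many bits. We therefore run it modulo a random prime with polynomially many bits. With high probability this preserves all divisions and zero tests, and rational reconstruction recovers the output.

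Now give $\varepsilon$ the weight $1/k$ and intersect with a generic hyperplane. The weighted B\'ezout bound shows that $\deg\overline\Gamma\le3kW$. The coefficients of $q$ and $v_j$ are ratios of coefficients of the Chow form of $\overline\Gamma$, evaluated on the hyperplane of fixed $\varepsilon$. So they are rational functions of $\varepsilon$ of degree at most $3kW$. We recover them by interpolation at $O(kW)$ random integers.
\end{proof}

Let $g$ be a list of polynomials in a subset $X'$ of the variables. Given the output of the lemma, consider the following test:
\begin{equation}\label{eq:test}
\exists\rho\ \ \forall\eta>0\ \ \exists(\varepsilon,t):\quad q=0,\quad\|X'\|^2\le\rho,\quad\|g(X')\|^2<\eta .
\end{equation}
Here $X_j=v_j/\partial_tq$, and all denominators are required to be nonzero. The pair $(\varepsilon,t)$ may be taken real or complex. In either case there are at most six real variables, so (c) decides \eqref{eq:test} in polynomial time.

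If the test succeeds then, by compactness, $g$ has a real or complex zero respectively. This holds whatever $q$ and $v_j$ are. So we may stop any run that exceeds the time bound, and we only need to analyze positive instances.

\subsection{The proofs of Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}}

\begin{proof}
The lower bounds were proved in the previous section. For the upper bounds, write $W$ for $W(\cS)$ or $W(\cA)$, and keep the optimal weights on the original variables.

\smallskip
\emph{The problems $\SYS$ and $\CRIT$.}
Both ask for a complex zero of polynomials $g_1,\dots,g_{N+1}$ in $N$ variables $x$. The first $N$ are supported on $S_1,\dots,S_N$, and the last has degree at most the number of input coefficients. Suppose the zero set has dimension $k\ge0$; the algorithm tries every $k\le N$.

Introduce variables $z\in\C^{k+1}$ of weight one. Choose generic vectors $c_i$, generic affine-linear forms $\ell_j$, and generic constants $\gamma_i,\gamma_j'$. Consider the square system
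\[
g_i(x)+\langle c_i,z\rangle=\varepsilon\gamma_i\quad(1\le i\le N+1),\qquad
\ell_j(x)=\varepsilon\gamma_j'\quad(1\le j\le k).
\]
Its weighted B\'ezout bound is at most $W$ times the input size.

The affine space $\{\ell=0\}$ has dimension $N-k$, and contains a finite nonempty set of zeros of $g$. Let $x^*$ be one of them. At $\varepsilon=0$, eliminating $z$ leaves $N-k$ generic linear combinations of the $g_i$ on this space. These have finitely many common zeros, so $(x^*,0)$ is an isolated solution.

A holomorphic map between spaces of equal dimension is open at an isolated point of a fibre. So there are solutions converging to $(x^*,0)$ as $\varepsilon\to0$. By Sard's theorem and genericity of $(\gamma,\gamma')$, they are nondegenerate for all but finitely many $\varepsilon$. Hence the complex test \eqref{eq:test} succeeds, with $X'=x$.

\smallskip
\emph{The problem $\OPT$.}
Put $X'=(y,z)$ with one new variable $z$. Let $g_0=f_0+z^2$, and $g_i=f_i$ for $i\ge1$. The instance is positive exactly when $g$ has a real zero. For a generic integer point $a$, consider
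\[
X'-a+\sum_{i=0}^m\lambda_i\nabla g_i=0,\qquad g_i=\varepsilon\lambda_i\quad(0\le i\le m).
\]
Give $z$ the weight $1$ and $\lambda_0$ the weight $1/n$. The weighted degree of the row of each $y_j$ exceeds its previous bound by at most $1/n$. The two new rows have weighted degrees at most $2$ and $|\cA|$. So the weighted B\'ezout bound is at most $6n|\cA|W$.

For $\varepsilon\ne0$ the system is equivalent to $X'+\varepsilon^{-1}\sum g_i\nabla g_i=a$. By Sard's theorem and genericity of $a$, all its solutions are nondegenerate for all but finitely many $\varepsilon$.

Suppose $X^*$ is a real zero of $g$. For $\varepsilon>0$ the function
\[
\|X'-a\|^2+\varepsilon^{-1}\|g(X')\|^2
\]
attains its minimum on $\R^{n+1}$, and the minimum is at most $\|X^*-a\|^2$. The minimizers give real solutions of the system. They remain bounded, and $g$ tends to zero along them as $\varepsilon\to0$. Hence the real test \eqref{eq:test} succeeds.

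\smallskip
In all three cases we obtain a randomized algorithm with no false positives, running in time polynomial in $W$, the number of coefficients and $\tau$. Amplifying the success probability and fixing the random bits \cite{Adl} gives circuits of polynomially related size. Theorem~\ref{thm:D} and \eqref{eq:WD} replace $W$ by $\MV$ and $D$, respectively.
\end{proof}

\end{document}
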